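\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\wm}{\textsc{Welfare-Maximization}}
\newcommand{\efs}{\textsc{Exist-Far-Sets}}

\title{Two Subadditive Bidders Must Communicate:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ezra, Feldman, Neyman, Talgam-Cohen and Weinberg proved that a randomized protocol needs $\Omega(e^{\sqrt m})$ bits to achieve a $(\frac12+\frac{6}{\log_2 m})$-approximation to the optimal welfare of two subadditive bidders on $m$ items. We give a short, self-contained proof of their theorem.

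There are two simplifications. We write the hard valuations as a single min--max formula, whose subadditivity takes a few lines to check and needs no assumption on the underlying sets. We then replace the entire information-complexity argument by one Fourier computation, which shows that the acceptance probability of a cheap protocol is close to a low-degree polynomial in one variable.
\end{abstract}

\section{Introduction}

\paragraph{Background.}
In a combinatorial auction, $m$ items are to be divided among bidders, each of whom privately knows her value for every bundle. The aim is to maximize the \emph{welfare}, the sum of the bidders' values for what they receive. A valuation takes exponentially many bits to write down, so it is natural to ask how much the bidders must say in order to find a good allocation. We consider \emph{subadditive} valuations, those with $v(S\cup T)\le v(S)+v(T)$ for all bundles $S,T$.

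\paragraph{State of the art.}
For $n$ subadditive bidders, Feige~\cite{Fei09} achieves half of the optimal welfare with polynomial communication, and Dobzinski, Nisan and Schapira~\cite{DNS10} rule out any constant above $\frac12+\frac1{2n}$. For $n=2$, one half is obtained by handing everything to the bidder who values it more. Ezra, Feldman, Neyman, Talgam-Cohen and Weinberg~\cite{EFNTW} showed that no larger constant is achievable with subexponential communication.

\paragraph{The existing proof.}
The argument of~\cite{EFNTW} defines valuations by cases from a sparse set system and verifies their properties by case analysis. It then reduces from a new promise problem, \efs. The lower bound for that problem takes most of the work. It combines a direct-sum theorem for information complexity, adapted to the promise, with an analysis of transcripts along chains of sets. The proof below needs neither information theory nor an intermediate communication problem.

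\subsection{Main Result and Intuition}

\begin{maintheorem}[first proved in~\cite{EFNTW}]
Every randomized protocol achieving a $(\frac12+\frac{6}{\log_2 m})$-approximation to the optimal welfare of two monotone subadditive bidders on $m$ items communicates $\Omega(e^{\sqrt m})$ bits.
\end{maintheorem}

Alice and Bob each hold a list of $k$ bundles, where $k$ is very large. A player with list $X$ lets $\sigma_X(S)$ be the number of listed or small bundles needed to cover $S$, and uses the valuation
\[
v_X(S)=\min\bigl\{\sigma_X(S),\ \max\{\ell/2,\ \ell-\sigma_X(\overline S)\}\bigr\},
\]
where $\ell=\Theta(\log m)$. If the two lists agree entry by entry, up to one item per entry, the optimal welfare is at most $\ell+1$. If the lists are random and some entry of Bob's is nearly the complement of Alice's, it is at least $2\ell-3$ with high probability.

To see that these cases are hard to tell apart, give Alice a random list. Give Bob a slightly noisy copy, in which each entry is also complemented with probability $\theta$. A good protocol usually rejects at $\theta=0$ and usually accepts at $\theta=3/k$. However, the noise damps the high-order Fourier coefficients, so the acceptance probability of a $c$-bit protocol is close to a polynomial in $\theta$ of degree $O(cm)$. A bounded polynomial can rise that quickly only if its degree is $\Omega(\sqrt k)$. Hence $c=\Omega(\sqrt k/m)$.

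\subsection{Extensions}

The same proof gives a tradeoff between approximation and communication (Theorem~\ref{thm:gap}). At the ratio in the Main Theorem the resulting bound is $\exp(\Omega(m^{3/4}/\log m))$, and at ratio $\frac12+\varepsilon$ for a constant $\varepsilon>0$ it is $2^{\Omega(m)}$. The argument also applies to quantum protocols (Remark~\ref{rem:quantum}).

\subsection{Related Work}

\paragraph{Subadditive auctions.}
The closest work is~\cite{EFNTW}, and the design of the hard instance is theirs. They modified the set-cover valuations of~\cite{Fei09,BR11} so that complementary bundles have constant total value. They also introduced the ideas of perturbing each set by a single item and of repairing a cover with one extra set. For sparse set systems our formula equals their function. Their construction was later used by Ron, Thomas, Weinberg and Zhang~\cite{RTWZ24} for truthful mechanisms. Qiu, Weinberg and Zhang~\cite{QWZ25} extended both the construction and \efs\ to $n$ bidders, along a similar outline.

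\paragraph{Polynomials in communication complexity.}
Bounding the degree of OR by Markov's polynomial inequality is due to Nisan and Szegedy~\cite{NS94}. Approximating a protocol's averaged acceptance probability by a univariate polynomial goes back to Razborov's quantum lower bound for disjointness~\cite{Razb03}. That approach was developed by Sherstov~\cite{She11} and by Shi and Zhu~\cite{SZ09}; see also Rao and Yehudayoff~\cite{RY15}. Expanding rectangles in the Fourier basis is likewise standard~\cite{Raz95}. Lemma~\ref{lem:poly} is an instance of this method, which we prove from scratch. The underlying task is also a close relative of the $L_\infty$ gap problem of Bar-Yossef, Jayram, Kumar and Sivakumar~\cite{BJKS04} (Remark~\ref{rem:linf}).

\subsection{Summary}

Our contributions are the min--max description of the valuations (Section~\ref{sec:construction}) and the use of the polynomial method on a distribution whose Fourier coefficients have a one-line formula (Section~\ref{sec:randomized}). The outside tools are the rectangle property of protocols, Parseval's identity, the Chernoff bound and Markov's polynomial inequality.

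\section{Preliminaries}

Let $M=[m]$ and $\overline S=M\setminus S$, and let $\log$ denote $\log_2$. A \emph{valuation} is a monotone subadditive function $2^M\to\mathbb R_{\ge0}$. For Alice's valuation $v$ and Bob's valuation $w$, put $\OPT(v,w)=\max_{S\subseteq M}\bigl(v(S)+w(\overline S)\bigr)$.

Protocols may use public and private coins and any number of rounds. The \emph{cost} of a protocol is the worst-case number of bits sent, and its decision is determined by the transcript. A deterministic protocol of cost $c$ accepts a disjoint union of at most $2^c$ rectangles, that is, product sets of inputs~\cite{KN97}.

\begin{definition}[\wm$(m,\alpha)$]
Alice holds $v$, Bob holds $w$, and both know a target $C$. With probability at least $2/3$, they must accept if $\OPT(v,w)\ge C$ and reject if $\OPT(v,w)<\alpha C$.
\end{definition}

This decision problem is the formal meaning of an $\alpha$-approximation in~\cite{EFNTW}. We also prove the Main Theorem for the \emph{search} problem. There each player must learn her bundle, and the welfare must be at least $\alpha\cdot\OPT$, either in expectation or with probability $2/3$.

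\begin{fact}[Markov's polynomial inequality; see~\cite{Che66}]\label{fact:markov}
A real polynomial $Q$ of degree at most $d$ satisfies $\max_{[0,1]}|Q'|\le 2d^2\max_{[0,1]}|Q|$.\footnote{An easy bound with $4d^3$ in place of $2d^2$ would do, changing only a constant in our exponent. Rescale to $[-1,1]$ and write $Q=\sum_{j\le d}b_jT_j$, where $T_j(\cos\varphi)=\cos j\varphi$. The $b_j$ are the cosine coefficients of $Q(\cos\varphi)$, so $|b_j|\le2\max|Q|$. Also $|T_j'(\cos\varphi)|=j\,|\sin j\varphi/\sin\varphi|\le j^2$. Now sum over $j$.}
\end{fact}

\section{Main Construction}\label{sec:construction}

Fix an even integer $\ell\ge6$ and an integer $k\ge\ell$. A \emph{list} is a sequence $X=(X_1,\dots,X_k)$ of subsets of $M$. Its \emph{tiles} are the sets $X_1,\dots,X_k$ together with the \emph{small} sets, those with at most $\ell$ items. Let $\sigma_X(S)$ be the least number of tiles whose union contains $S$. This function is finite, monotone and subadditive, and $\sigma_X(\emptyset)=0$. Define
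\begin{equation}\label{eq:v}
v_X(S)=\min\bigl\{\sigma_X(S),\ \max\{\ell/2,\ \ell-\sigma_X(\overline S)\}\bigr\}\ \in\{0,1,\dots,\ell\}.
\end{equation}

\begin{lemma}\label{lem:valuation}
For every list $X$, the function $v_X$ is monotone and subadditive.
\end{lemma}

\begin{proof}
Drop the subscript $X$, and consider the following property of a set function $g$:
\[
g(S)\le g(S\cup T)\le g(S)+\sigma(T)\qquad\text{for all }S,T.
\]
It holds for $\sigma$ and for constants. It holds for $S\mapsto\ell-\sigma(\overline S)$ because $\overline{S\cup T}\subseteq\overline S\subseteq\overline{S\cup T}\cup T$. It is preserved by minima and maxima, so it holds for $v$.

Thus $v$ is monotone, and $v(S\cup T)\le v(S)+v(T)$ whenever $v(T)=\sigma(T)$ or, symmetrically, $v(S)=\sigma(S)$. In the remaining case \eqref{eq:v} gives $v(S),v(T)\ge\ell/2$, so $v(S)+v(T)\ge\ell\ge v(S\cup T)$.
\end{proof}

Following~\cite{EFNTW}, call $X$ \emph{sparse} if $\sigma_X(M)\ge\ell$. We need sparsity only to exhibit a good allocation.

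\begin{lemma}\label{lem:welfare}
Let $X$ and $Y$ be lists.
\begin{enumerate}
\item[(a)] If $|X_i\sd Y_i|\le1$ for every $i$, then $\OPT(v_X,v_Y)\le\ell+1$.
\item[(b)] If $X$ and $Y$ are sparse and $|\overline{X_i}\sd Y_i|\le1$ for some $i$, then $\OPT(v_X,v_Y)\ge2\ell-3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Give $S$ to Alice and $\overline S$ to Bob. If neither value exceeds $\ell/2$, we are done, so by symmetry assume $v_X(S)>\ell/2$. With $t=\sigma_X(\overline S)$, formula \eqref{eq:v} gives $v_X(S)\le\ell-t$, and in particular $t<\ell/2$. Take a cover of $\overline S$ by $t$ tiles of $X$, and replace each $X_i$ in it by $Y_i$. At most $t$ items become uncovered, and they form a single small tile. Hence $v_Y(\overline S)\le\sigma_Y(\overline S)\le t+1$, and the welfare is at most $\ell+1$.

(b) Sparsity gives $\sigma_X(S)\ge\ell-\sigma_X(\overline S)$, and therefore $v_X(S)\ge\ell-\sigma_X(\overline S)$, for all $S$. The same holds for $Y$. Now $\sigma_X(X_i)\le1$, and $\sigma_Y(\overline{X_i})\le2$ because $Y_i$ covers all but at most one item of $\overline{X_i}$. So $v_X(\overline{X_i})+v_Y(X_i)\ge(\ell-1)+(\ell-2)$.
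\end{proof}

\begin{lemma}\label{lem:sparse}
Suppose $\mu:=m/2^\ell\ge2\ell^2$. A uniformly random list is sparse except with probability at most $k^\ell e^{-\mu/8}$.
\end{lemma}

\begin{proof}
If fewer than $\ell$ tiles cover $M$, then the small ones among them cover at most $\ell^2$ items. So for some $\ell$ distinct indices, the corresponding sets $X_i$ miss at most $\ell^2\le\mu/2$ items. For a fixed choice of indices, the number of missed items is binomial with mean $\mu$. By the Chernoff bound, it is at most $\mu/2$ with probability at most $e^{-\mu/8}$. There are at most $k^\ell$ choices.
\end{proof}

\section{Randomized Protocols for Subadditive Valuations}\label{sec:randomized}

The Main Theorem will follow from this statement by a choice of $\ell$.

\begin{theorem}\label{thm:gap}
Let $m$ be sufficiently large, and let $\ell$ be even with $6\le\ell\le\frac12\log m$. Suppose that a randomized protocol, given valuations with values in $\{0,\dots,\ell\}$, accepts with probability at most $1/3$ when $\OPT\le\ell+1$ and at least $2/3$ when $\OPT\ge2\ell-3$. Then its cost is at least $\exp\bigl(m/(40\,\ell\,2^\ell)\bigr)$.
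\end{theorem}

For $\theta\in[0,1]$, let $\mathcal D_\theta$ be the following distribution on pairs of lists $(X,Y)$. All random choices are independent.
\begin{itemize}
\item $X$ is uniformly random.
\item The \emph{noise} $N_i$ is empty with probability $1/2$, and is otherwise a uniformly random singleton.
\item The \emph{flip} $F_i$ is $M$ with probability $\theta$, and is otherwise empty.
\item $Y_i=X_i\sd Z_i$, where $Z_i=N_i\sd F_i$.
\end{itemize}
Since $X$ is uniform and independent of $Z$, the list $Y$ is uniform as well.

\subsection{Fourier Preliminaries}

Identify lists with elements of the group $\mathbb F_2^{km}$, so that $Y=X+Z$. Each list $\xi$ defines a character $\chi_\xi(X)=\prod_i(-1)^{|\xi_i\cap X_i|}$, and $\chi_\xi(X+Z)=\chi_\xi(X)\chi_\xi(Z)$. A real function $f$ on lists expands as $f=\sum_\xi\hat f(\xi)\chi_\xi$, where $\hat f(\xi)=\E[f(X)\chi_\xi(X)]$ for uniform $X$. Parseval's identity says that $\sum_\xi\hat f(\xi)^2=\E[f(X)^2]$.

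\subsection{From Protocols to Polynomials}

\begin{lemma}\label{lem:poly}
Consider any randomized protocol of cost $c$ in which Alice holds $X$ and Bob holds $Y$. Let $P(\theta)$ be the probability that it accepts when $(X,Y)\sim\mathcal D_\theta$. There is a polynomial $Q$ of degree at most $m(c+4)$ with $|P(\theta)-Q(\theta)|\le1/50$ for all $\theta\in[0,1]$.
\end{lemma}

\begin{proof}
Let $f$ and $g$ be the indicator functions of the two sides of a rectangle. Expanding $g$ and using the independence of $X$ and $Z$ gives
\[
\E[f(X)\,g(X+Z)]=\sum_\xi\hat f(\xi)\,\hat g(\xi)\,\E[\chi_\xi(Z)].
\]
By Cauchy--Schwarz and Parseval, $\sum_\xi|\hat f(\xi)\hat g(\xi)|\le1$. For each fixing of the protocol's coins, sum over its at most $2^c$ accepting rectangles, and then average over the coins. This yields numbers $a_\xi$, not depending on $\theta$, such that
\begin{equation}\label{eq:expansion}
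P(\theta)=\sum_\xi a_\xi\,\E[\chi_\xi(Z)]\qquad\text{and}\qquad\sum_\xi|a_\xi|\le2^c.
\end{equation}

Next we compute $\E[\chi_\xi(Z)]$. The noise $N_i$ meets $\xi_i$ with probability $|\xi_i|/(2m)$, so it contributes a factor $1-|\xi_i|/m$. The flip $F_i$ contributes $1-2\theta$ if $|\xi_i|$ is odd, and $1$ otherwise. If $r$ is the number of $i$ with $|\xi_i|$ odd, then
\[
\E[\chi_\xi(Z)]=(1-2\theta)^{r}\prod_{i=1}^k\Bigl(1-\frac{|\xi_i|}{m}\Bigr).
\]
This is a polynomial in $\theta$ of degree at most $r$. At least $r$ of the sets $\xi_i$ are nonempty, so its absolute value on $[0,1]$ is at most $(1-1/m)^r\le e^{-r/m}$.

Let $Q$ be the sum of the terms of \eqref{eq:expansion} with $r\le m(c+4)$. The other terms total at most $2^ce^{-(c+4)}<1/50$ in absolute value.
\end{proof}

\subsection{Putting the Pieces Together}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Put $\mu=m/2^\ell\ge\sqrt m$ and $k=\lfloor e^{\mu/(16\ell)}\rfloor$. For large $m$ we have $\mu\ge2\ell^2$ and $k\ge\ell$. By Lemma~\ref{lem:sparse}, a uniform list then fails to be sparse with probability at most $e^{-\mu/16}\le1/100$.

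Let the protocol have cost $c$, and run it on $v_X$ and $v_Y$, which are valuations by Lemma~\ref{lem:valuation}.\footnote{On inputs where nothing is required of the protocol, we may stop it after $c$ bits.} Let $P$ and $Q$ be as in Lemma~\ref{lem:poly}, and put $d=m(c+4)$.

At $\theta=0$ there are no flips, so Lemma~\ref{lem:welfare}(a) gives $P(0)\le1/3$. At $\theta=3/k$, the probability of no flip is at most $e^{-3}$. If there is a flip and both lists are sparse, Lemma~\ref{lem:welfare}(b) applies. So
\[
P(3/k)\ge\tfrac23\bigl(1-e^{-3}-\tfrac2{100}\bigr)\ge\tfrac35 .
\]
Since $P$ is a probability, $|Q|\le1.02$ on $[0,1]$, and Fact~\ref{fact:markov} gives $|Q'|\le3d^2$ there. Therefore
\[
\frac15\ <\ \frac35-\frac13-\frac2{50}\ \le\ Q(3/k)-Q(0)\ \le\ \frac{9d^2}{k}.
\]
Hence $d\ge\sqrt k/7$, that is, $c\ge\sqrt k/(7m)-4$. Because $\mu/\ell\ge2\sqrt m/\log m$, this exceeds $e^{\mu/(40\ell)}$ for large $m$.
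\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $m$ be large, $\alpha=\frac12+\frac6{\log m}$, $\delta=\frac1{2\log m}$ and $\ell=2\lfloor\frac18\log m\rfloor$. Then
\[
\frac{\ell+1}{2\ell-3}=\frac12+\frac5{4\ell-6}\le\frac12+\frac5{\log m-14}\le\alpha-\delta .
\]
So a protocol for \wm$(m,\alpha)$, run with target $C=2\ell-3$, satisfies the hypothesis of Theorem~\ref{thm:gap}. As $\ell\le\frac14\log m$, its cost is at least $\exp\bigl(m^{3/4}/(10\log m)\bigr)\ge e^{\sqrt m}$.

Now take a search protocol of cost $c$. Run it, let the players announce the values of their bundles using $O(\log\ell)$ bits, and accept if the welfare $W$ exceeds $\ell+1$. This never accepts when $\OPT\le\ell+1$. Suppose $\OPT\ge2\ell-3$. If $W\ge\alpha\cdot\OPT$ with probability $2/3$, we accept with at least that probability. If the guarantee is in expectation, then
\[
\alpha\cdot\OPT\le\E[W]\le(\ell+1)+\Pr[\text{accept}]\cdot\OPT,
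\]
so we accept with probability at least $\delta$. In either case, accepting if any of $\lceil2/\delta\rceil$ independent runs accepts satisfies the hypothesis of Theorem~\ref{thm:gap}. The cost is $O((c+\log\ell)\log m)$, so again $c\ge e^{\sqrt m}$ for large $m$.
\end{proof}

For ratio $\frac12+\varepsilon$ with constant $\varepsilon$, the same argument with a constant even $\ell\ge 6$ satisfying $5/(4\ell-6)<\varepsilon$ gives the bound $2^{\Omega(m)}$. The two remarks below are not used in the proof.

\begin{remark}[Quantum protocols]\label{rem:quantum}
Linial and Shraibman~\cite{LS09} show that a $c$-qubit protocol, even with shared entanglement, accepts $(X,Y)$ with probability $\langle f(X),g(Y)\rangle$ for some vectors $f(X),g(Y)$ of norm $2^{O(c)}$. Taking $a_\xi=\langle\hat f(\xi),\hat g(\xi)\rangle$ gives \eqref{eq:expansion} with $2^{O(c)}$ in place of $2^c$, again by Cauchy--Schwarz and Parseval. We used protocols only through \eqref{eq:expansion}, so Theorem~\ref{thm:gap} holds for quantum protocols too.
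\end{remark}

\begin{remark}[The $L_\infty$ gap problem]\label{rem:linf}
By~\cite{BJKS04}, distinguishing $\|x-y\|_\infty\le1$ from $\|x-y\|_\infty=m$, for $x,y\in\{0,\dots,m\}^k$, takes $\Omega(k/m^2)$ bits of randomized communication. Given a public uniform list $R$, the lists $X_i=R_i\sd[x_i]$ and $Y_i=R_i\sd[y_i]$ are each uniform and satisfy $|X_i\sd Y_i|=|x_i-y_i|$. Section~\ref{sec:construction} therefore also gives a reduction from that problem. Its lower bound in~\cite{BJKS04} rests on information complexity, which Lemma~\ref{lem:poly} lets us avoid.
\end{remark}

\end{document}
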